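\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title[Stabilization of KdV on the line]{Large Data Stabilization of the KdV Equation on the Line by Thick Dampings and by Point Dampers}
\author{Claude}
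\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove three results on the equation $u_t+cu_x+u_{xxx}+uu_x+\mu u=0$ on the real line, where the damping $\mu$ is a nonnegative translation-bounded measure. First, we characterize the measures for which $L^2$ solutions of arbitrary size decay exponentially. A bounded damping has this property exactly when it is thick, which was known for small data. Equidistant point dampers with spacing $h$ have it exactly when $ch^2<\pi^2$. Second, the same measures give a large data observability inequality and global exact controllability. Third, an $L^2$ solution of the undamped equation that vanishes for all times on the support of such a measure is zero.

Local unique continuation is false for point dampers. It is replaced by a resolvent estimate with a gain of two derivatives, a minimal mass argument, and the evolution law of the reflection coefficient.
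\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the damped Korteweg--de Vries equation
\begin{equation}\label{kdv}
\begin{cases}
u_t+cu_x+u_{xxx}+uu_x+\mu u=0,&(t,x)\in(0,\infty)\times\R,\\
u|_{t=0}=u_0\in L^2(\R;\R).
\end{cases}
\end{equation}
Here $c\in\R$ is a constant and $\mu$ is a nonnegative Borel measure with
\begin{equation}\label{tb}
\sup_{x\in\R}\mu([x,x+1])<\infty .
\end{equation}
Condition \eqref{tb} is assumed throughout. The problem is globally well posed, see Proposition \ref{wp}, and its solutions satisfy
\begin{equation}\label{energy}
\|u(t)\|_2^2+2\int_0^t\!\!\int_\R u^2\,d\mu\,ds=\|u_0\|_2^2 .
\end{equation}
We call $\mu$ \emph{thick} if $\inf_x\mu([x,x+L])>0$ for some $L>0$. Two questions will be answered.

{\it Problem 1.} Let $\mu=a(x)\,dx$ with $a\in L^\infty$. Does thickness imply exponential decay for data of arbitrary size?

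{\it Problem 2.} Which singular measures, and in particular which arrays of point dampers, give exponential decay for data of arbitrary size?

On bounded domains the theory is well developed. Russell--Zhang obtained local results on the circle, with a distributed feedback \cite{RZ96} and with a point dissipation \cite{RZ95}. Laurent--Rosier--Zhang \cite{LRZ} proved large data stabilization and exact controllability from any open subset of the circle. On an interval, large data decay under a localized damping is due to Perla Menzala--Vasconcellos--Zuazua \cite{PVZ} and Pazoto \cite{Paz}. These large data proofs combine compactness with unique continuation from an open set, as in \cite{SS}. Controls on measurable subsets of the circle were considered by Niu--Wang--Xiang \cite{NWX}.

On the line, Cavalcanti--Domingos Cavalcanti--Faminskii--Natali \cite{CCFN} proved exponential decay when $a$ is bounded from below near infinity. The work closest to ours is that of Wang--Zhou \cite{WZ}. They showed that the linear equation is exponentially stable if and only if $a$ is thick, and that thickness suffices for the nonlinear equation with \emph{small} data. For large data they require $a$ to be bounded from below on an equidistributed set whose complement has \emph{finite measure}. This excludes, for instance, every periodic damping that vanishes on an interval, and it leaves Problem 1 open.

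For sets of measure zero, Li \cite{Li} proved that the linear Airy equation is observable through its time traces on Hausdorff-thick sets and on periodic sets. He also showed that the lattice $2\pi\Z$ does not observe the linear equation with $c=1$. We know of no earlier result on Problem 2.

The answers involve the following condition. Put $p(\xi)=\xi^3-c\xi$ and
\[
\EE_\tau=\operatorname{span}\{e^{i\xi x}:\ \xi\in\R,\ p(\xi)=\tau\},\qquad\tau\in\R .
\]
This space has dimension $1$, $2$ or $3$. The \emph{hull} $\HH(\mu)$ is the closure of the set of translates of $\mu$ in the vague topology.

\begin{definition}
The measure $\mu$ satisfies the \emph{visibility condition} (V) if, for all $\nu\in\HH(\mu)$ and $\tau\in\R$, no nonzero element of $\EE_\tau$ vanishes on all of $\supp\nu$.
\end{definition}

\subsection{Main results on stabilization}

\begin{theorem}\label{th1}
The following statements are equivalent.
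\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $\omega>0$ such that for every $R>0$ there is $C_R>0$ with
\[
\|u(t)\|_2\le C_Re^{-\omega t}\|u_0\|_2,\qquad t\ge0,
\]
for every solution of \eqref{kdv} with $\|u_0\|_2\le R$.
\item The linear equation $w_t+cw_x+w_{xxx}+\mu w=0$ is exponentially stable in $L^2(\R)$.
\item The measure $\mu$ satisfies \textup{(V)}.
\end{enumerate}
\end{theorem}

We say that $\mu$ \emph{stabilizes} \eqref{kdv} when (i) holds. The next corollary settles Problem 1 and gives the sharp spacing in Problem 2.

\begin{corollary}\label{c1}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\mu=a\,dx$ with $a\in L^\infty$. More generally, let $\mu(I)\le C|I|^s$ for some $s>0$ and all intervals with $|I|\le1$. Then $\mu$ stabilizes \eqref{kdv} if and only if it is thick.
\item If $\inf_x\mu([x,x+h])>0$ for some $h>0$ with $ch^2<\pi^2$, then $\mu$ stabilizes \eqref{kdv}. In particular, when $c\le0$, a measure stabilizes \eqref{kdv} if and only if it is thick.
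\item Let $\alpha,h>0$. The measure $\alpha\sum_{j\in\Z}\delta_{jh}$ stabilizes \eqref{kdv} if and only if $ch^2<\pi^2$.
\end{enumerate}
\end{corollary}

\subsection{Main results on observability and unique continuation}

Consider, with $\beta\in\{0,1\}$, the equation
\begin{equation}\label{kdvb}
u_t+cu_x+u_{xxx}+uu_x+\beta\mu u=0 .
\end{equation}

\begin{theorem}\label{th2}
Assume \textup{(V)}. For every $R>0$ there are $T,C>0$ such that every real solution of \eqref{kdvb} with $\|u(0)\|_2\le R$ satisfies
\begin{equation}\label{obs}
\|u(0)\|_2^2\le C\int_0^T\!\!\int_\R u^2\,d\mu\,dt .
\end{equation}
\end{theorem}

\begin{corollary}\label{c2}
Assume \textup{(V)}. For every $R>0$ there is $T>0$ with the following property. Given real $u_0,u_1$ of $L^2$ norm at most $R$, there is a real $g\in L^2((0,T)\times\R,dt\,d\mu)$ such that the solution of
\[
u_t+cu_x+u_{xxx}+uu_x=g\mu,\qquad u(0)=u_0,
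\]
satisfies $u(T)=u_1$.
\end{corollary}

All these results rest on a Liouville theorem. The traces in its statement are defined in Corollary \ref{st}.

\begin{theorem}\label{th3}
Assume \textup{(V)} and let $\nu\in\HH(\mu)$. Let $u\in L^\infty(\R;L^2(\R))$ be a real distributional solution of
\begin{equation}\label{free}
u_t+cu_x+u_{xxx}+\tfrac12(u^2)_x=0\quad\text{on }\R^2 .
\end{equation}
If $u(\cdot,x)=0$ for every $x\in\supp\nu$, then $u=0$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Theorem \ref{th3} is not a local statement. For every $h>0$ there is a nonzero bounded stationary solution that vanishes on $h\Z$, see Appendix \ref{app}.
\item The rate $\omega$ in Theorem \ref{th1} does not depend on $R$. The constant $C_R$ and the time in Theorem \ref{th2} come from a compactness argument, and we give no explicit bounds for them.
\item For $c=1$ the critical spacing is $\pi$. The obstruction is a resonance between two real roots of $p(\xi)=\tau$. Resonances between these roots also produce the critical lengths of Rosier \cite{Ros}.
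\end{enumerate}
\end{remark}

\subsection{Main ideas}

The usual compactness--uniqueness scheme meets two obstacles. A solution may spread out, so that all its local limits vanish. And a nonzero limit is only known to vanish on $\R\times\supp\nu$, where $\supp\nu$ may be discrete.

The first idea is to measure the source term of the resolvent estimate in $H^{-2}$:
\begin{equation}\label{intro}
\|f\|_2\le C\|(p(D)-\tau)f\|_{H^{-2}}+C\|f\|_{L^2(\nu)} .
\end{equation}
The nonlinearity $(u^2)_x$ lies in $H^{-7/4}$ for $u\in L^2$, so it is of lower order in \eqref{intro}. Conjugation by a slowly varying exponential weight is also a small perturbation. At high frequency we prove \eqref{intro} by sampling near the real root of $p(\xi)=\tau$, as in \cite[Lemma 5.1]{Li}. At low frequency we pass to limit operators, in the spirit of \cite{LS}. The passage from resolvent estimates to evolution estimates by a time cutoff is that of \cite{BZ}.

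The second idea is that an unobserved solution of almost minimal mass consists of a single exponentially localized bump. This is an elementary form of the minimal element method of \cite{KM}.

The third idea is that such a bump is reflectionless, and a nonzero reflectionless potential has no zeros. Rigidity of localized solutions of KdV type equations goes back to Martel--Merle \cite{MM}, see also \cite{LM,Fr}. We have no information on the direction in which the bump moves, so we give a direct proof that needs none.

\subsection{Proof strategy}\

{\bf Step 1.} We prove \eqref{intro} and a high frequency version with a small constant, uniformly over the hull.

{\bf Step 2.} We show that solutions as in Theorem \ref{th3} are regular. If a nonzero one exists, there is one that stays exponentially localized.

{\bf Step 3.} Scattering theory excludes the localized solution. This gives Theorem \ref{th3}.

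{\bf Step 4.} By Theorem \ref{th3}, the low frequency part of a weakly observed solution is uniformly small. The nonlinearity can then be absorbed, which gives Theorem \ref{th2}.

\subsection{Organization and notation}

Section \ref{pre} treats traces and the Cauchy problem. Steps 1 to 4 occupy Sections \ref{res} to \ref{pobs}. Theorem \ref{th1} is proved in Section \ref{pth1}, and the corollaries in Section \ref{cons}.

We write $D=-i\partial_x$, $\langle x\rangle=(1+x^2)^{1/2}$ and
\[
P=\partial_t+\partial_x^3+c\partial_x=\partial_t-ip(D),\qquad S(t)=e^{itp(D)} .
\]
The norm of $L^2(\R)$ is $\|\cdot\|_2$, and the norm of $L^2(\R^2)$ is $\|\cdot\|$. We put $Y^s=L^2(\R_t;H^s(\R))$ and $\|v\|_\nu^2=\iint|v|^2\,dt\,d\nu$. Fourier transforms are unitary. Unless otherwise indicated, constants depend only on $c$ and $\mu$. Since $L^1(\R)\subset H^{-3/4}(\R)$, we have
\begin{equation}\label{prod}
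\|\partial_x(fg)\|_{H^{-7/4}}\le C\|f\|_2\|g\|_2 .
\end{equation}

\section{Preliminaries}\label{pre}

\subsection{The symbol and the hull}

Let $r=r(\tau)$ be the largest real root of $p(\xi)=\tau$, and set
\[
\Omega_N=\{(\tau,\xi):|\xi|+|r(\tau)|\ge N\},\qquad N_0=(2+8|c|)^{1/2}.
\]
For $N\ge N_0$, the complement of $\Omega_N$ lies in $\{|\xi|\le N,\ |\tau|\le CN^3\}$. We have $p(\xi)-\tau=(\xi-r)(\xi^2+\xi r+r^2-c)$ and $\xi^2+\xi r+r^2\ge\frac12(\xi^2+r^2)$. Therefore
\begin{equation}\label{sym}
|p(\xi)-\tau|\ge\tfrac14|\xi-r|\,(1+\xi^2+r^2)\qquad\text{on }\Omega_{N_0}.
\end{equation}

By \eqref{tb}, the hull is compact, metrizable and translation invariant. Its elements satisfy \eqref{tb} uniformly. The Sobolev inequality on unit intervals and duality give, for $\nu\in\HH(\mu)$,
\begin{equation}\label{samp}
\|f\|_{L^2(\nu)}\le C\|f\|_{H^1},\qquad\|g\nu\|_{H^{-1}}\le C\|g\|_{L^2(\nu)} .
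\end{equation}
If $\nu_n\to\nu$ vaguely, then $\nu(I)\ge\limsup\nu_n(I)$ for compact intervals $I$, and each point of $\supp\nu$ is a limit of points of $\supp\nu_n$.

\begin{lemma}\label{poin}
If \textup{(V)} holds, then $\mu$ is thick, and
\begin{equation}\label{poincare}
\|F\|_2\le C\|F'\|_2+C\|F\|_{L^2(\nu)},\qquad F\in H^1(\R),\ \nu\in\HH(\mu).
\end{equation}
\end{lemma}

\begin{proof}
If $\mu$ is not thick, there are $y_n$ with $\mu([y_n-n,y_n+n])\to0$. Then $0\in\HH(\mu)$, which contradicts (V) because $\EE_\tau\ne\{0\}$. So there are $L,m>0$ such that $\mu(I)\ge m$ for all closed intervals $I$ of length $L$, and the same holds for every $\nu\in\HH(\mu)$. For $x,y\in I$ we have $|F(x)|^2\le2|F(y)|^2+2L\int_I|F'|^2$. Average in $y$ with respect to $\nu$, integrate in $x$, and sum over the intervals $[jL,(j+1)L]$.
\end{proof}

\subsection{Time traces and the Cauchy problem}

We say that $v$ \emph{has traces} if $x\mapsto v(\cdot,x)$ has a continuous representative with values in $L^2_{\rm loc}(\R_t)$. This representative is unique, and it is the one used in $\|v\|_\nu$ and in the product $\mu v$.

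Let $X^b$ be the Bourgain space with norm $\|\langle\tau-p(\xi)\rangle^b\widehat v(\tau,\xi)\|$, and let $X^b_T$ be the space of restrictions to $0<t<T$.

\begin{lemma}\label{trace}
Every $v\in X^{1/4}$ has traces, and
\begin{equation}\label{tr}
\|v\|_\mu\le C\|v\|_{X^{1/4}},\qquad\|g\mu\|_{X^{-1/4}}\le C\|g\|_\mu .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\tau$ and write a function of $x$ as $f=\sum_kf_k$, where $\widehat{f_k}$ is supported in $[r+k,r+k+1)$. Applying the Sobolev inequality and \eqref{samp} to $e^{-i(r+k)x}f_k$, we get $\|f_k\|_\infty+\|f_k\|_{L^2(\mu)}\le C\|f_k\|_2$. By \eqref{sym}, $\langle k\rangle^3\le C\langle p(\xi)-\tau\rangle$ on the support of $\widehat{f_k}$. Since $\sum\langle k\rangle^{-3/2}<\infty$, the Cauchy--Schwarz inequality gives
\[
\|f\|_\infty+\|f\|_{L^2(\mu)}\le C\|\langle p(\xi)-\tau\rangle^{1/4}\widehat f\|_2 .
\]
Apply this to the Fourier transform of $v$ in $t$ and integrate in $\tau$. Continuity in $x$ follows by dominated convergence. The second estimate in \eqref{tr} is dual to the first.
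\end{proof}

We use two standard facts. The first is the linear estimate \cite[Section 2]{GTV}: for $0<T\le1$,
\begin{equation}\label{lin}
\Big\|S(t)f+\int_0^tS(t-s)F(s)\,ds\Big\|_{X^{3/5}_T}\le C\|f\|_2+CT^{3/20}\|F\|_{X_T^{-1/4}} .
\end{equation}
For $T>1$ it holds with constants depending on $T$. The second is the bilinear estimate of Kenig--Ponce--Vega \cite[Section 2]{KPV},
\begin{equation}\label{bil}
\|\partial_x(vw)\|_{X^{-1/4}}\le C\|v\|_{X^{3/5}}\|w\|_{X^{3/5}} .
\end{equation}
We recall why \eqref{bil} holds with these exponents. A Galilean change of variables reduces it to $c=0$. By the Cauchy--Schwarz inequality it then suffices to bound
\[
\frac{\xi^2}{\langle\tau-\xi^3\rangle^{1/2}}\int_\R\frac{d\eta}{\langle\tau-\eta^3-(\xi-\eta)^3\rangle^{6/5}}
\le\frac{C|\xi|^{3/2}}{\langle\tau-\xi^3\rangle^{1/2}\langle4\tau-\xi^3\rangle^{1/2}},
\]
and the right side is bounded.

\begin{proposition}\label{wp}
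Let $\beta\in\{0,1\}$ and $u_0\in L^2(\R;\R)$. Equation \eqref{kdvb} has a unique solution with $u(0)=u_0$ that belongs to $X^{3/5}_T\subset C([0,T];L^2)$ for all $T>0$. It satisfies \eqref{energy} with $\mu$ replaced by $\beta\mu$. The same is true for the linear equation.
\end{proposition}

\begin{proof}
By \eqref{tr}, \eqref{lin} and \eqref{bil}, the Duhamel map is a contraction on a ball of $X_T^{3/5}$, with $T$ depending only on $\|u_0\|_2$. The same estimates give uniqueness.

Multiplication by $\1_{(0,t)}$ is bounded on $X^{1/4}$. Hence, if $v\in X_T^{3/5}$ and $Pv=F\in X^{-1/4}_T$, approximation of $F$ and $v(0)$ by Schwartz functions gives
\begin{equation}\label{en}
\|v(t)\|_2^2=\|v(0)\|_2^2+2\operatorname{Re}\langle F,\1_{(0,t)}v\rangle .
\end{equation}
The pairing $\langle\partial_x(u^2),\1_{(0,t)}u\rangle$ vanishes for real Schwartz functions. By \eqref{bil} it vanishes for all real $u\in X^{3/5}$. This proves the energy identity, and global existence follows.
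\end{proof}

\section{Resolvent estimates with a gain of two derivatives}\label{res}

Condition (V) is assumed in Sections \ref{res} to \ref{pobs}.

\begin{proposition}\label{resolvent}
Let $\nu\in\HH(\mu)$, $\tau\in\R$ and $N\ge3N_0$. Let $f\in L^2(\R)$ and $g=(p(D)-\tau)f\in H^{-2}(\R)$. Then $f\in H^1(\R)$ and
\begin{align}
\|f\|_\infty&\le C\|g\|_{H^{-2}}+C\|f\|_2,\label{r0}\\
\|f\|_2&\le C\|g\|_{H^{-2}}+C\|f\|_{L^2(\nu)},\label{r1}\\
\|\1_{\Omega_N}(\tau,\cdot)\widehat f\|_2&\le CN^{-1/4}\|g\|_{H^{-7/4}}+C\|f\|_{L^2(\nu)} .\label{r2}
\end{align}
The constant does not depend on $\nu$, $\tau$ or $N$.
\end{proposition}

\begin{proof}
{\bf Step 1: High frequencies.} Put $F=e^{-irx}f$, so that $\|F'\|_2=\|(\xi-r)\widehat f\|_2$. By \eqref{sym}, and since $|\xi-r|\le N_0$ outside $\Omega_{N_0}$,
\begin{equation}\label{Fp}
\|F'\|_2\le C\|g\|_{H^{-2}}+N_0\|f\|_2 .
\end{equation}
This gives $f\in H^1$ and \eqref{r0}. If $|r|\ge N_0$, the last term in \eqref{Fp} is not needed, and \eqref{r1} follows from \eqref{poincare}.

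Inequality \eqref{sym} also shows that, for $M\ge N_0$,
\begin{equation}\label{sym2}
|\xi-r|\le CM^{-1/4}\langle\xi\rangle^{-7/4}|p(\xi)-\tau|\qquad\text{on }\Omega_M .
\end{equation}
If $|r|\ge N/3$, then \eqref{sym2} applies to all $\xi$ with $M=N/3$. Hence $\|F'\|_2\le CN^{-1/4}\|g\|_{H^{-7/4}}$, and \eqref{r2} follows from \eqref{poincare}. If $|r|<N/3$, then $|\xi-r|\ge N/3\ge1$ on $\Omega_N$, and \eqref{r2} follows directly from \eqref{sym2}.

{\bf Step 2: Low frequencies.} It remains to prove \eqref{r1} when $|r|\le N_0$, so that $\tau$ lies in a bounded set. If it fails, there are $\tau_n\to\tau$, $\nu_n\in\HH(\mu)$, positive $\eps_n\to0$, and $f_n,g_n\in L^2$ with
\[
\|f_n\|_2=1,\qquad(p(D)-\tau_n)f_n=(1-\partial_x^2)g_n,\qquad\|g_n\|_2^2+\|f_n\|_{L^2(\nu_n)}^2\le\eps_n .
\]
By \eqref{Fp}, $f_n$ is bounded in $H^1$. Thus the measures
\[
\sigma_n=\big(|f_n|^2+|f_n'|^2+\eps_n^{-1}|g_n|^2\big)\,dx+\eps_n^{-1}|f_n|^2\nu_n
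\]
have total mass at most some $M$. There is $y_n\in\R$ such that
\[
\int_\R\langle x-y_n\rangle^{-2}\,d\sigma_n(x)<4M\int_{y_n}^{y_n+1}|f_n|^2\,dx,
\]
because the integrals of the two sides with respect to $y_n$ are at most $\pi M$ and exactly $4M$. Translate by $y_n$, and multiply $f_n$ and $g_n$ by a constant so that $\int_0^1|f_n|^2=1$. Along a subsequence, $\nu_n\to\nu\in\HH(\mu)$, $g_n\to0$ in $L^2_{\rm loc}$, and $f_n\to f$ locally uniformly. The limit satisfies
\[
(p(D)-\tau)f=0,\qquad\int_0^1|f|^2=1,\qquad\int_\R\langle x\rangle^{-2}|f|^2\,dx<\infty,\qquad f|_{\supp\nu}=0 .
\]
So $f$ is an exponential polynomial. The weighted bound excludes non-real frequencies and nonconstant polynomial coefficients. Hence $f\in\EE_\tau\setminus\{0\}$, contrary to (V).
\end{proof}

\begin{corollary}\label{st}
Let $v\in L^2(\R^2)$ and $Pv\in Y^{-2}$. Then $v$ has traces. For $\nu\in\HH(\mu)$ and $N\ge3N_0$,
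\begin{align}
\|v\|&\le C\|Pv\|_{Y^{-2}}+C\|v\|_\nu,\label{A}\\
\|\1_{\Omega_N}\widehat v\|&\le CN^{-1/4}\|Pv\|_{Y^{-7/4}}+C\|v\|_\nu .\label{B}
\end{align}
\end{corollary}

\begin{proof}
Take the Fourier transform in $t$, apply Proposition \ref{resolvent} for almost every $\tau$, and use Plancherel's theorem. Continuity in $x$ follows from \eqref{r0} and dominated convergence.
\end{proof}

By \eqref{prod}, the corollary applies to $\chi(t)u$ whenever $\chi\in C_c^\infty(\R)$ and $u\in L^\infty(\R;L^2)$ solves \eqref{free}. So these solutions have traces.

\section{Localization of unobserved solutions}\label{loc}

Fix $R\ge1$. Let $\NN_R$ be the set of real solutions of \eqref{free} with $\|u\|_{L^\infty L^2}\le R$ whose traces vanish on $\supp\nu$ for some $\nu\in\HH(\mu)$. It is invariant under translations in $t$ and $x$.

\begin{lemma}\label{reg}
Every $u\in\NN_R$ satisfies, for all time intervals $J$ of length one,
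\begin{equation}\label{H3}
\|u_t\|_{L^2(J;L^2)}+\|u\|_{L^2(J;H^3)}\le C_R .
\end{equation}
The norm $\|u(t)\|_2$ is constant, and $u$ is bounded by $C_R$ in the H\"older space $C^{1/4}(\R^2)$. Every sequence in $\NN_R$ has a subsequence converging locally uniformly to an element of $\NN_R$.
\end{lemma}

\begin{proof}
For $\sigma>0$ let
\[
U(t)=\frac1\sigma\int_t^{t+\sigma}u(s)\,ds,\qquad w=U_t=\frac{u(t+\sigma)-u(t)}\sigma,\qquad W=\frac{u(t+\sigma)+u(t)}2 .
\]
Then $Pw+\partial_x(Ww)=0$. Put $\chi(t)=e^{-\langle t-t_0\rangle}$ and $v=\chi w$. We have $v\in L^2(\R^2)$ and $\|v\|_\nu=0$. By \eqref{prod} and $|\chi'|\le\chi$, we also have $\|Pv\|_{Y^{-7/4}}\le CR\|v\|$. Choose $N=N(R)$ so large that \eqref{B} gives $\|\1_{\Omega_N}\widehat v\|\le\frac12\|v\|$. Since $|\tau|\le CN^3$ outside $\Omega_N$ and $v=\partial_t(\chi U)-\chi'U$, we obtain
\[
\|v\|\le2\|\1_{\Omega_N^c}\widehat v\|\le CN^3\|\chi U\|\le CN^3R .
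\]
Letting $\sigma\to0$ proves the bound on $u_t$.

For almost every $t$, equation \eqref{free} and \eqref{prod} show that $u(t)\in H^{5/4}$. Then $uu_x\in L^2$, and so $u(t)\in H^3$. By the Gagliardo--Nirenberg inequalities,
\[
\|u_{xxx}\|_2\le\|u_t\|_2+|c|R^{2/3}\|u_{xxx}\|_2^{1/3}+CR^{3/2}\|u_{xxx}\|_2^{1/2}.
\]
Thus $\|u_{xxx}\|_2\le2\|u_t\|_2+C_R$, and \eqref{H3} follows.

By \eqref{H3} we may multiply \eqref{free} by $u$, so $\|u(t)\|_2$ is constant. Moreover $\frac d{dt}\|u_x\|_2^2=-2\langle u_{xx},u_t\rangle$, which gives $\sup_t\|u(t)\|_{H^1}\le C_R$. Also $\|u(t)-u(s)\|_2\le C_R|t-s|^{1/2}$ for $|t-s|\le1$. The H\"older bound follows from $\|f\|_\infty^2\le2\|f\|_2\|f'\|_2$. The last assertion follows from the Arzel\`a--Ascoli theorem, Fatou's lemma and the compactness of the hull.
\end{proof}

\begin{lemma}\label{agmon}
There is $\eps\in(0,1)$ with the following property. Let $u\in\NN_R$ and
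\[
K(u)=\{(t,x):|u(t,x)|\ge\eps\}.
\]
Let $\phi(t,x)=\phi_1(x)-\eps\langle t-s\rangle$, where $s\in\R$, and $\phi_1$ is smooth and bounded with $|\phi_1^{(j)}|\le\eps$ for $j=1,2,3$. Then
\begin{equation}\label{ag}
\|e^\phi u\|\le C_R\|\1_{K(u)}e^\phi u\| .
\end{equation}
Moreover, there is $T_0=T_0(R)$ such that, if $u\neq0$, the set $K(u)$ meets every strip $[s,s+T_0]\times\R$.
\end{lemma}

\begin{proof}
The function $v=e^\phi u$ lies in $L^2(\R^2)$, has $\|v\|_\nu=0$, and solves
\[
Pv=Qv-\tfrac12\partial_x(uv)+\tfrac12\phi_1'uv,\qquad Q=P-e^\phi Pe^{-\phi}.
\]
The transpose of $Q$ has the form $\sum_{j\le2}b_j\partial_x^j$ with $|b_j|\le C\eps$. Hence $\|Qv\|_{Y^{-2}}\le C\eps\|v\|$. By \eqref{A}, there is $C_0\ge1$, independent of $\eps$ and $R$, such that
\[
\|v\|\le C_0\eps\|v\|+C_0\|uv\|\le2C_0\eps\|v\|+C_0\|u\|_\infty\|\1_{K(u)}v\| .
\]
The choice $\eps=1/(4C_0)$ gives \eqref{ag}.

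Suppose that $u\ne0$ and that $K(u)$ misses the strip $|t-s|\le T_0/2$. Use \eqref{ag} with $\phi_1=0$ and divide by the constant $\|u(t)\|_2$. We get
\[
\int_\R e^{-2\eps\langle t\rangle}dt\le C_R^2\int_{|t|>T_0/2}e^{-2\eps\langle t\rangle}dt,
\]
which is false for large $T_0$.
\end{proof}

\begin{proposition}\label{bump}
If $\NN_R\ne\{0\}$, there are a nonzero $u\in\NN_R$, a locally bounded function $y(t)$, and constants $C,\gamma>0$ such that
\begin{equation}\label{decay}
|u(t,x)|\le Ce^{-\gamma|x-y(t)|},\qquad(t,x)\in\R^2 .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: Choice of the solution.} By the H\"older bound, there is $\eta>0$ such that $\int_{x-1}^{x+1}u(t,x')^2dx'\ge\eta$ whenever $u\in\NN_R$ and $(t,x)\in K(u)$. Let $m_*$ be the infimum of $\|u(0)\|_2^2$ over $\NN_R\setminus\{0\}$. Choose $u\in\NN_R\setminus\{0\}$ with
\[
\|u(0)\|_2^2<m_*+\eta,
\]
and write $K=K(u)$.

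{\bf Step 2: There is only one bump.} We claim that for some $\Lambda>0$,
\begin{equation}\label{one}
(t,x),(s,y)\in K,\quad|t-s|\le2T_0\quad\Longrightarrow\quad|x-y|\le\Lambda .
\end{equation}
Otherwise there are such pairs with $|x_n-y_n|\to\infty$ and $t_n-s_n\to t_*$. By Lemma \ref{reg}, we may assume that $u(\cdot+s_n,\cdot+y_n)$ converges locally uniformly to some $u_*\in\NN_R$. It is nonzero because $|u_*(0,0)|\ge\eps$. For fixed $\ell$ and large $n$,
\[
\|u(0)\|_2^2=\|u(t_n)\|_2^2\ge\eta+\int_{-\ell}^\ell u(t_n,y_n+x)^2\,dx .
\]
Letting $n\to\infty$ and then $\ell\to\infty$ gives $\|u(0)\|_2^2\ge\eta+\|u_*(t_*)\|_2^2\ge\eta+m_*$. This contradiction proves \eqref{one}.

Since $K$ meets every strip of width $T_0$, iteration of \eqref{one} yields
\begin{equation}\label{cone}
|x-y|\le\Lambda(1+|t-s|/T_0)\qquad\text{for all }(t,x),(s,y)\in K .
\end{equation}

{\bf Step 3: Exponential decay.} Fix $(s,y)\in K$. For $M\ge1$ let
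\[
\phi_1(x)=\theta M\arctan(\langle x-y\rangle/M).
\]
Choose $\theta>0$, independent of $M,s,y$, so small that $\phi_1$ is admissible in Lemma \ref{agmon} and $\theta\Lambda/T_0\le\eps/2$. Since $\phi_1\le\theta\langle x-y\rangle$, \eqref{cone} shows that $\phi\le C-\eps|t-s|/2$ on $K$. So the right side of \eqref{ag} is bounded independently of $M,s,y$. Letting $M\to\infty$,
\[
\iint e^{2\theta|x-y|-2\eps|t-s|}u(t,x)^2\,dx\,dt\le C .
\]
If $|u(t,x)|=\lambda$, the H\"older bound gives $|u|\ge\lambda/2$ on a square around $(t,x)$ whose side is a fixed multiple of $\lambda^4$. For $|t-s|\le T_0$ it follows that $\lambda^{10}e^{2\theta|x-y|}\le C$. Finally, choose one point $(s,y)\in K$ in each strip $[jT_0,(j+1)T_0]\times\R$, and put $y(t)=y$ for $jT_0\le t<(j+1)T_0$. Then \eqref{decay} holds with $\gamma=\theta/5$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{pliou}

Let $q$ be real with $\int\langle x\rangle^2|q|\,dx<\infty$, and let $k>0$. Let $f$ be the solution of $-f''+qf=k^2f$ that behaves like $e^{-ikx}$ at $-\infty$. At $+\infty$ it has the form
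\[
f=a(k;q)e^{-ikx}+b(k;q)e^{ikx}+o(1).
\]
The reflection coefficient is $b/a$. We use the following facts of scattering theory, see \cite{DT} and, for (S2), also \cite{GGKM}.

\begin{enumerate}[label=\textup{(S\arabic*)}]
\item The function $b(\cdot\,;q)$ is $C^1$ on $(0,\infty)$, and $|b|+|\partial_kb|$ is bounded in terms of $k$ and $\int\langle x\rangle|q|\,dx$ alone. Moreover $b(k;q(\cdot+z))=e^{2ikz}b(k;q)$.
\item If $b(\cdot\,;q)\equiv0$, then $q=-4\sum_j\kappa_j\psi_j^2$. Here $-\kappa_j^2$, with $\kappa_j>0$, are the finitely many eigenvalues of $-\partial_x^2+q$, and $\psi_j$ are the real normalized eigenfunctions.
\end{enumerate}

The ground state has no zeros. Hence in (S2) either $q\equiv0$, or $q<0$ everywhere.

The next lemma is the evolution law of \cite{GGKM}. We check it at the regularity we have.

\begin{lemma}\label{evol}
Let $q$ be a bounded real solution of $q_t+q_{xxx}-6qq_x=0$ with $q\in L^2_{\rm loc}(\R;H^3)$ and $q_t\in L^2_{\rm loc}(\R;L^2)$. Suppose that $q(t)$ decays exponentially in $x$, locally uniformly in $t$. Then $b(k;q(t))=e^{8ik^3t}b(k;q(0))$.
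\end{lemma}

\begin{proof}
Put
\[
A=\begin{pmatrix}0&1\\q-k^2&0\end{pmatrix},\qquad
B=\begin{pmatrix}-q_x&2q+4k^2\\(2q+4k^2)(q-k^2)-q_{xx}&q_x\end{pmatrix},
\]
and let $A_0$ be the value of $A$ for $q=0$. The equation says that $A_t=B_x+BA-AB$ almost everywhere. Let $M(x',x)$ be the propagator of $\Psi_x=A\Psi$ from $x$ to $x'$ at time $t$. It is absolutely continuous in $t$, and
\begin{align*}
\partial_tM(\ell,-\ell)&=\int_{-\ell}^\ell M(\ell,x)A_tM(x,-\ell)\,dx
=\int_{-\ell}^\ell\partial_x\big[M(\ell,x)BM(x,-\ell)\big]\,dx\\
&=B(t,\ell)M(\ell,-\ell)-M(\ell,-\ell)B(t,-\ell).
\end{align*}
Since $q\in L^2_{\rm loc}(\R;H^3)$, we have $B(\cdot,\pm\ell)\to4k^2A_0$ in $L^1_{\rm loc}(\R_t)$ as $\ell\to\infty$. The matrices $e^{xA_0}$ are bounded. By Gronwall's inequality, $e^{-\ell A_0}M(\ell,-\ell)e^{-\ell A_0}$ is bounded, and it converges to a limit $\Sigma(t)$ locally uniformly in $t$. Therefore
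\[
\Sigma_t=4k^2(A_0\Sigma-\Sigma A_0).
\]
The vectors $e_\pm=(1,\pm ik)$ satisfy $A_0e_\pm=\pm ike_\pm$, and $\Sigma e_-=ae_-+be_+$. Thus $b_t=8ik^3b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We must show that $\NN_R=\{0\}$ for every $R\ge1$. If not, take $u$ from Proposition \ref{bump} and set
\[
q(t,x)=-\tfrac16u(t,x+ct),\qquad z(t)=y(t)-ct .
\]
By \eqref{H3} and \eqref{decay}, Lemma \ref{evol} applies to $q$. Write $b_0(k)=b(k;q(0))$. The potential $q(t,\cdot+z(t))$ has the coefficient
\[
b_0(k)\,e^{i(8k^3t+2kz(t))}.
\]
By \eqref{decay}, these potentials are bounded by $Ce^{-\gamma|x|}$ uniformly in $t$. Differentiating in $k$ and using (S1), we find
\[
\sup_{t\in\R}\,|b_0(k)|\,|24k^2t+2z(t)|<\infty\qquad\text{for every }k>0 .
\]
If $b_0$ were nonzero at two points $k_1\ne k_2$, then $24(k_1^2-k_2^2)t$ would be bounded on $\R$, which is absurd. Since $b_0$ is continuous, $b_0\equiv0$.

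By (S2), either $u(0,\cdot)\equiv0$, or $u(0,\cdot)>0$ everywhere. The first case is excluded because $\|u(t)\|_2$ is constant and $u\ne0$. The second is excluded because $u$ is continuous and vanishes on $\R\times\supp\nu$ for some $\nu\in\HH(\mu)$, and $\nu\ne0$ by (V).
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{pobs}

Fix an even $\psi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-1,1]$, and put $\Pi_N=\psi(D/N)$. Let $u$ solve \eqref{kdvb} with $\|u(t)\|_2\le R$, where $R\ge1$. Let $\chi\in C_c^\infty(\R;\R)$ be supported in the time interval where $u$ is defined. Then $v=\chi u$ satisfies
\begin{equation}\label{cut}
Pv=\chi'u-\tfrac12\partial_x(uv)-\beta\mu v .
\end{equation}
By \eqref{prod} and \eqref{samp},
\begin{equation}\label{Pv}
\|Pv\|_{Y^{-7/4}}\le\|\chi'u\|+CR\|v\|+C\|v\|_\mu .
\end{equation}

\begin{lemma}\label{small}
There are $\delta,C_*>0$ such that for every $R\ge1$ there are $N,C_R>0$ with the following property. If $u$ and $\chi$ are as above and $|\Pi_Nu|\le\delta$ on $\supp\chi\times\R$, then
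\[
\|\chi u\|\le C_*\|\chi'u\|+C_R\|\chi u\|_\mu .
\]
\end{lemma}

\begin{proof}
By \eqref{B} and \eqref{Pv},
\[
\|(1-\Pi_N)v\|\le CN^{-1/4}\big(\|\chi'u\|+R\|v\|\big)+C\|v\|_\mu .
\]
Since $\chi$ depends only on $t$, we have $uv=u\,(1-\Pi_N)v+v\,\Pi_Nu$. By \eqref{prod},
\[
\|\partial_x(uv)\|_{Y^{-2}}\le CR\|(1-\Pi_N)v\|+\delta\|v\| .
\]
Inserting these bounds and \eqref{cut} in \eqref{A} gives
\[
\|v\|\le C(1+RN^{-1/4})\|\chi'u\|+C(\delta+R^2N^{-1/4})\|v\|+CR\|v\|_\mu .
\]
Take $\delta=\min\{1,1/(4C)\}$ and $N\ge3N_0$ with $R^2N^{-1/4}\le\delta$.
\end{proof}

\begin{lemma}\label{compact}
Let $u_n$ be real solutions of \eqref{kdvb} on $[-n,n]$ with
\[
\|u_n(t)\|_2\le R,\qquad\int_{-n}^n\!\int_\R u_n^2\,d\mu\,dt\to0 .
\]
Then $\sup_{|t|\le T}\|\Pi_Nu_n(t)\|_\infty\to0$ for all fixed $N$ and $T$.
\end{lemma}

\begin{proof}
Otherwise there are $t_n\in[-T,T]$ and $y_n\in\R$ such that $|\Pi_Nu_n(t_n,y_n)|$ stays away from zero along a subsequence. Translate by $y_n$ in space. This replaces $\mu$ by translates $\nu_n$, and we may assume $\nu_n\to\nu\in\HH(\mu)$.

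For $\chi\in C_c^\infty(\R)$, estimates \eqref{B} and \eqref{Pv} give
\[
\limsup_{n\to\infty}\|\1_{\Omega_M}\widehat{\chi u_n}\|\le C_{\chi,R}M^{-1/4},\qquad M\ge3N_0 .
\]
The remaining part of $\chi u_n$ is bounded in $L^2$ and has Fourier support in a fixed bounded set, so it is precompact in $L^2_{\rm loc}$. Hence a subsequence of $u_n$ converges in $L^2_{\rm loc}(\R^2)$ to some $u$ with $\|u\|_{L^\infty L^2}\le R$. By \eqref{samp}, $\nu_nu_n\to0$ in the sense of distributions. So $u$ solves \eqref{free}.

For $\chi\in C_c^\infty(\R)$ put $\Theta_n(x)=\int\chi(t)u_n(t,x)\,dt$. These functions are continuous and bounded in $L^2$. By the equation, $\Theta_n'''+c\Theta_n'$ is bounded in $H^{-2}$. Thus $\Theta_n$ is bounded in $H^1$, and it converges locally uniformly to the continuous function $\Theta(x)=\int\chi(t)u(t,x)\,dt$. Since $\int|\Theta_n|^2d\nu_n\to0$, we get $\Theta=0$ on $\supp\nu$. As $\chi$ is arbitrary, the traces of $u$ vanish on $\supp\nu$. Theorem \ref{th3} gives $u=0$.

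The function $t\mapsto\Pi_Nu_n(t,0)$ is the pairing of $u_n(t)$ with a fixed Schwartz function. It therefore tends to $0$ in $L^2_{\rm loc}$. By the equation, \eqref{prod} and \eqref{samp}, its derivative is bounded in $L^2_{\rm loc}$. Hence it tends to $0$ locally uniformly, contrary to the choice of $t_n$ and $y_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We may take $R\ge1$. Suppose that \eqref{obs} fails with $T=2n$ and $C=n$ for every $n$. After a shift in time we obtain solutions $u_n$ on $[-n,n]$ with
\[
0<m_n:=\|u_n(-n)\|_2\le R,\qquad\int_{-n}^n\!\int_\R u_n^2\,d\mu\,dt<\frac{m_n^2}n .
\]
For $n\ge3$, the energy identity gives $m_n/2\le\|u_n(t)\|_2\le m_n$ on $[-n,n]$.

By dilation, choose a nonzero real $\chi\in C_c^\infty(\R)$ with $C_*\|\chi'\|_2\le\frac14\|\chi\|_2$. By Lemma \ref{compact}, the hypothesis of Lemma \ref{small} holds for large $n$. Hence
\[
\tfrac12m_n\|\chi\|_2\le\tfrac14m_n\|\chi\|_2+C_R\|\chi\|_\infty\,m_n\,n^{-1/2},
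\]
which is impossible for large $n$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{pth1}

\subsection{Condition (V) implies nonlinear decay}

Theorem \ref{th2} with $\beta=1$ and \eqref{energy} give $T_R>0$ and $\theta_R\in(0,1)$ such that $\|u(T_R)\|_2\le\theta_R\|u_0\|_2$ when $\|u_0\|_2\le R$. The norm is nonincreasing, so this can be iterated. For $R=1$ we obtain $\omega>0$ and $C_1$ as in (i). For general $R$, there is a time $t_R$, depending only on $R$, with $\|u(t_R)\|_2\le\min\{1,\|u_0\|_2\}$. Then (i) holds with the same $\omega$ and with $C_R=C_1e^{\omega t_R}$.

\subsection{Nonlinear decay implies linear decay}

Let $f\in L^2$ be real. Let $u^\lambda$ solve \eqref{kdv} with datum $\lambda f$, and let $w$ solve the linear equation with datum $f$. By \eqref{tr}, \eqref{lin} and \eqref{bil}, for fixed $T$ we have
\[
\|u^\lambda-\lambda w\|_{X^{3/5}_T}=O(\lambda^2)\qquad\text{as }\lambda\to0 .
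\]
So (i) gives $\|w(t)\|_2\le C_1e^{-\omega t}\|f\|_2$. Complex data are handled by taking real and imaginary parts.

\subsection{Linear decay implies condition (V)}

Suppose that a nonzero $f\in\EE_\tau$ vanishes on $\supp\nu$, where $\nu$ is the limit of translates $\nu_n$ of $\mu$. Take a nonzero $\zeta\in C_c^\infty(\R)$ and put $f_\ell=\ell^{-1/2}\zeta(x/\ell)f$. As $\ell\to\infty$, the norm $\|f_\ell\|_2$ has a positive limit and $\|(p(D)-\tau)f_\ell\|_2\to0$. For fixed $\ell$, we have $\|f_\ell\|_{L^2(\nu_n)}\to0$ as $n\to\infty$.

Let $w$ solve $Pw+\nu_nw=0$ with $w(0)=f_\ell$. The difference $v=w-e^{i\tau t}f_\ell$ vanishes at $t=0$ and satisfies
\[
Pv+\nu_nv=ie^{i\tau t}(p(D)-\tau)f_\ell-e^{i\tau t}f_\ell\,\nu_n .
\]
By \eqref{en} and Young's inequality,
\[
\sup_{0\le t\le T}\|v(t)\|_2^2\le CT^2\|(p(D)-\tau)f_\ell\|_2^2+CT\|f_\ell\|_{L^2(\nu_n)}^2 .
\]
Choosing first $\ell$ and then $n$ large makes $\|w(T)\|_2/\|w(0)\|_2$ arbitrarily close to $1$. The linear semigroups for $\nu_n$ and $\mu$ are conjugate by a translation. Hence the semigroup for $\mu$ has norm $1$ at every time, and (ii) fails. This completes the proof of Theorem \ref{th1}. \qed

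\section{Consequences}\label{cons}

\subsection{Proof of Corollary \ref{c1}}

By Theorem \ref{th1} and Lemma \ref{poin}, thickness is always necessary.

(i) If $\mu$ is thick, every $\nu\in\HH(\mu)$ is nonzero. The bound $\mu(I)\le C|I|^s$ passes to the limit on open intervals, so $\nu$ has no atoms. Thus $\supp\nu$ is uncountable, and no nonzero entire function vanishes on it. So (V) holds.

(ii) For every $\nu\in\HH(\mu)$, the set $\supp\nu$ meets every closed interval of length $h$. If $c\le0$, then $p$ is strictly increasing. The nonzero elements of $\EE_\tau$ then have no zeros, and (V) holds.

Let $c>0$. For $d>0$, the equation $p(\xi+d)=p(\xi)$ reads $3\xi^2+3\xi d+d^2=c$. Hence
\begin{equation}\label{roots}
p(\xi+d)=p(\xi)\ \text{ for some }\xi\in\R\quad\Longleftrightarrow\quad d^2\le4c .
\end{equation}
Suppose that $f\in\EE_\tau$ vanishes on $\supp\nu$. By \eqref{roots}, after multiplication by a character we have $f=\sum_ka_ke^{i\xi_kx}$ with distinct $\xi_k\in[-\sqrt c,\sqrt c]$. Each component $I$ of $\R\setminus\supp\nu$ has length at most $h$, so Wirtinger's inequality gives $\int_I|f|^2\le(h/\pi)^2\int_I|f'|^2$. Summing over the components and taking mean values,
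\[
\sum_k|a_k|^2\le\frac{h^2}{\pi^2}\sum_k\xi_k^2|a_k|^2\le\frac{ch^2}{\pi^2}\sum_k|a_k|^2 .
\]
Hence $f=0$, and (V) holds.

(iii) Sufficiency follows from (ii). If $ch^2\ge\pi^2$, apply \eqref{roots} with $d=2\pi/h$. The function $e^{i\xi x}-e^{i(\xi+d)x}$ belongs to $\EE_{p(\xi)}$ and vanishes on $h\Z$, so (V) fails. \qed

\subsection{Proof of Corollary \ref{c2}}

Apply \eqref{A} to $\chi(t)S(t)f$, with $\|\chi'\|_2/\|\chi\|_2$ small. This gives $T_1>0$ such that the operator
\[
O:L^2(\R)\to L^2((0,T_1)\times\R,dt\,d\mu),\qquad Of=S(\cdot)f,
\]
is bounded from below. It is bounded by \eqref{tr} and \eqref{lin}. Its adjoint is $O^*g=\int_0^{T_1}S(-s)(g\mu)\,ds$, which has the bounded right inverse $\Gamma=O(O^*O)^{-1}$. All these operators preserve real functions.

For real $u\in X_{T_1}^{3/5}$ define
\begin{align*}
g_u&=\Gamma\Big(-u_0+\int_0^{T_1}S(-s)(uu_x)\,ds\Big),\\
\Phi(u)(t)&=S(t)u_0+\int_0^tS(t-s)(g_u\mu-uu_x)\,ds .
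\end{align*}
Then $\Phi(u)(T_1)=0$. By \eqref{tr}, \eqref{lin} and \eqref{bil}, $\Phi$ is a contraction on a small ball of $X^{3/5}_{T_1}$ when $\|u_0\|_2$ is small. So small data can be driven to $0$ in time $T_1$. By Theorem \ref{th1}, the control $g=-u$ makes any datum of norm at most $R$ small in a time depending only on $R$. Thus all such data can be driven to $0$ in a common time.

The reflection of $\mu$ under $x\mapsto-x$ also satisfies (V), because $p$ is odd. The map $u(t,x)\mapsto u(T-t,-x)$ turns controlled solutions for the reflected measure into controlled solutions for $\mu$. Hence $0$ can be driven to $u_1$ in a time depending only on $R$. Concatenating the two controls finishes the proof. \qed

\appendix

\section{A counterexample without decay at infinity}\label{app}

\begin{lemma}
For every $c\in\R$ and $h>0$, equation \eqref{free} has a nonzero smooth stationary solution that is $h$-periodic and vanishes on $h\Z$.
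\end{lemma}

\begin{proof}
Let $\wp$ be the Weierstrass function with periods $h$ and $2i\rho$, where $\rho>0$. The function $\varphi(x)=-12\wp(x+i\rho)-c$ is real, smooth and $h$-periodic. The identity $\wp'''=12\wp\wp'$ gives $\varphi'''+c\varphi'+\varphi\varphi'=0$. As $\rho\to0$,
\[
\wp(i\rho)\sim-\frac{\pi^2}{6\rho^2},\qquad\wp(h/2+i\rho)\sim\frac{\pi^2}{12\rho^2}.
\]
So $\varphi$ changes sign when $\rho$ is small. Translating one of its zeros to the origin gives the required solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} N. Burq and M. Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. 17 (2004).

\bibitem{CCFN} M. M. Cavalcanti, V. N. Domingos Cavalcanti, A. Faminskii and F. Natali, \emph{Decay of solutions to damped Korteweg--de Vries type equation}, Appl. Math. Optim. 65 (2012), 221--251.

\bibitem{DT} P. Deift and E. Trubowitz, \emph{Inverse scattering on the line}, Comm. Pure Appl. Math. 32 (1979), 121--251.

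\bibitem{Fr} X. Friederich, \emph{Non dispersive solutions of the generalized KdV equations are typically multi-solitons}, arXiv:2007.01577.

\bibitem{GGKM} C. S. Gardner, J. M. Greene, M. D. Kruskal and R. M. Miura, \emph{Korteweg--de Vries equation and generalizations. VI. Methods for exact solution}, Comm. Pure Appl. Math. 27 (1974), 97--133.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006).

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{LS} Y. Last and B. Simon, \emph{The essential spectrum of Schr\"odinger, Jacobi, and CMV operators}, J. Anal. Math. 98 (2006).

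\bibitem{LM} C\'eline Laurent and Y. Martel, \emph{Smoothness and exponential decay of $L^2$-compact solutions of the generalized KdV equations}, Comm. Partial Differential Equations 28 (2003).

\bibitem{LRZ} Camille Laurent, L. Rosier and B.-Y. Zhang, \emph{Control and stabilization of the Korteweg--de Vries equation on a periodic domain}, Comm. Partial Differential Equations 35 (2010).

\bibitem{Li} Z. Li, \emph{Hausdorff type time-trace observability for Airy equations on the line and point observability on the torus}, arXiv:2607.24076.

\bibitem{MM} Y. Martel and F. Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. 157 (2001).

\bibitem{NWX} J. Niu, M. Wang and S. Xiang, \emph{The periodic KdV with control on space-time measurable sets}, arXiv:2507.13740.

\bibitem{Paz} A. F. Pazoto, \emph{Unique continuation and decay for the Korteweg--de Vries equation with localized damping}, ESAIM Control Optim. Calc. Var. 11 (2005), 473--486.

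\bibitem{PVZ} G. Perla Menzala, C. F. Vasconcellos and E. Zuazua, \emph{Stabilization of the Korteweg--de Vries equation with localized damping}, Quart. Appl. Math. 60 (2002).

\bibitem{Ros} L. Rosier, \emph{Exact boundary controllability for the Korteweg--de Vries equation on a bounded domain}, ESAIM Control Optim. Calc. Var. 2 (1997).

\bibitem{RZ95} D. L. Russell and B.-Y. Zhang, \emph{Smoothing and decay properties of solutions of the Korteweg--de Vries equation on a periodic domain with point dissipation}, J. Math. Anal. Appl. 190 (1995).

\bibitem{RZ96} D. L. Russell and B.-Y. Zhang, \emph{Exact controllability and stabilizability of the Korteweg--de Vries equation}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem{SS} J.-C. Saut and B. Scheurer, \emph{Unique continuation for some evolution equations}, J. Differential Equations 66 (1987).

\bibitem{WZ} M. Wang and D. Zhou, \emph{Exponential decay for the KdV equation on $\R$ with new localized dampings}, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023).

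\end{thebibliography}

\end{document}
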